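\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\title[Oseen asymptotics for the Vlasov--Navier--Stokes system]{The Vlasov--Navier--Stokes system in the plane: convergence to the Oseen vortex for large data and temporal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
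We determine the large time behavior of the Vlasov--Navier--Stokes system in the whole plane for flows with circulation, which have infinite energy. The initial fluid velocity is an Oseen vortex of any strength plus any divergence-free $L^2$ field. The initial particle distribution is bounded and has finite mass and energy. We prove that every weak solution converges to the vortex in $L^2$ and that the kinetic energy of the particles tends to zero. No quantity is assumed to be small, and the particle density is not required to stay bounded. For localized perturbations we obtain the decay rate of the heat equation in an explicit range of exponents. In particular, the fluid approaches the vortex at the rate $t^{-1/3}$ in quadratic mean, whatever the mass of the particles. The main ingredient is an estimate showing that fast particles exert asymptotically no net force on a planar viscous fluid, however densely they cluster.
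\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a cloud of particles carried by a viscous incompressible fluid that fills the plane. Let $f=f(t,x,v)\ge0$ be the distribution of the particles in phase space, and let $u=u(t,x)$ and $p=p(t,x)$ be the velocity and the pressure of the fluid. They obey the Vlasov--Navier--Stokes (VNS) system
\begin{equation}\label{VNS}
\begin{aligned}
&\pa_tf+v\cdot\nabla_xf+\dv_v\big((u-v)f\big)=0,\qquad (x,v)\in\R^2\times\R^2,\\
&\pa_tu+(u\cdot\nabla)u+\nabla p-\Delta u=F:=j-\rho u,\\
&\dv u=0,
\end{aligned}
\end{equation}
where $\rho=\int f\,dv$, $j=\int vf\,dv$, and $F$ is the drag force. The system is autonomous, and it will be convenient to prescribe the data at time $t=1$:
\begin{equation}\label{ini}
(f,u)|_{t=1}=(f_0,u_0).
\end{equation}

Weak solutions of finite energy were constructed in \cite{BDGM}; see \cite{HMMM} for their existence and uniqueness in the plane. The drag is expected to make $f$ monokinetic as $t\to\infty$. On the torus this was shown in \cite{CK} assuming a bound on $\rho$, and in \cite{HKMM} for small data. Small solutions in $\R^3$ are treated in \cite{HK,Da}. For the monokinetic version of \eqref{VNS} in $\R^d$, $d\ge2$, small solutions decay like those of the heat equation \cite{CJK}. In the small data results the density is controlled uniformly in time because the velocity gradient belongs to $L^1_tL^\infty_x$. The closest result for large data is due to Danchin and Shou \cite{DS}. On $\mathbb T^2$, they show that the modulated energy of arbitrarily large finite-energy solutions decays like $t^{-c/M}$, where $M$ is the mass of the particles.

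In the whole plane, finite energy is a serious restriction: if the vorticity is integrable, it forces the circulation $\alpha=\int\curl u\,dx$ to vanish. The basic flow with $\alpha\neq0$ is the Oseen vortex $\alpha\Theta$, where
\[
\Theta(t,x)=\frac{x^\perp}{2\pi|x|^2}\Big(1-e^{-|x|^2/4t}\Big),\qquad G(t,x):=\curl\Theta(t,x)=\frac1{4\pi t}e^{-|x|^2/4t}.
\]
Gallay and Wayne \cite{GW} proved that it attracts every Navier--Stokes flow with integrable vorticity, completing the results of \cite{GK,Ca}. Their Lyapunov functions come from the scalar vorticity equation and are easily destroyed by a coupling. The extension \cite{Ro} to fluids of variable density is for small perturbations. The results of \cite{IKL,GM} in exterior domains allow large perturbations of finite energy but require $|\alpha|$ to be small. To our knowledge, the large time behavior of \eqref{VNS} with $\alpha\ne0$ has been unknown even for small data.

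We settle this question with no restriction on size. First, we show that every weak solution with $u_0\in\alpha\Theta(1)+L^2$ converges to $\alpha\Theta$ in $L^2$, and that the particles come to rest. Second, we give rates for localized perturbations. For the fluid, these include an algebraic rate that does not deteriorate as $M$ increases.

Three difficulties arise. The source $\curl F$ in the vorticity equation is not controlled in $L^1$. The function $\|\nabla\Theta(t)\|_{L^\infty}=c/t$ is not integrable, so the Lipschitz bound mentioned above is false. Finally, the only available bound on $\rho$ grows exponentially, so the particles may gather in tiny clusters that cross the fluid with almost no friction. Since the vortex is an infinite reservoir of energy, the best a priori estimate is that the dissipation on $[T,2T]$ is $O(1)$. This gives $\int_T^{2T}\|F\|_{L^1}\,dt=O(\sqrt T)$, exactly the size of a force that survives the parabolic rescaling and changes the limit.

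Our main estimate says that the \emph{net} force, measured against test functions that vary on the parabolic scale, is only $O(T^{1/6}\log T)$. For slow particles this follows from an integration by parts along trajectories. For fast particles we would like to truncate the fluid equation at a level of the velocity, as is done for scalar equations with measure data \cite{BG}, but the pressure prevents this. We show instead that, in $L^2_tL^\infty_x$, the perturbation is close to one half of the solution of a damped \emph{heat} equation driven by $F$, and we truncate that equation. The cancellation responsible for this is a parabolic version of the one behind the planar Bourgain--Brezis inequality \cite{BB,Ma}.

We also use several known techniques. The logarithmic energy estimate is due to Gallay and Maekawa \cite{GM}. Our coercivity estimate is a Fourier version of the one in \cite{DS}, combined with the splitting method of \cite{Sc,Wi}. As in \cite{CJK}, the drag is treated as a damping for the particles and as a source in Duhamel's formula for the fluid, estimated through the relative velocity. The reduction of the asymptotics to uniqueness for a point vortex goes back to \cite{Ca}.

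\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $L^2_\sigma$ for the divergence-free fields in $L^2$, and $\PP$ for the Leray projection. The Fourier transform is unitary, and $\Pi_k$ is the projection onto the frequencies $|\xi|\le k$. Constants $C$ may depend on the data and on fixed exponents, but not on time or on the parameters $A,T,h,\delta,\kappa$ introduced below. Throughout,
\[
U:=\alpha\Theta,\qquad w:=u-U,\qquad M:=\iint f_0\,dxdv,
\]
and $1/M=\infty$ if $M=0$.

\subsection{Main result}
We consider data such that
\begin{equation}\label{data}
0\le f_0\in L^\infty(\R^4),\qquad (1+|v|^2)f_0\in L^1(\R^4),\qquad w_0:=u_0-\alpha\Theta(1)\in L^2_\sigma .
\end{equation}
A \emph{weak solution} is a pair $(f,u)$ that solves \eqref{VNS}--\eqref{ini} in the sense of distributions and satisfies, for all $T>1$,
\[
0\le f(t)\le e^{2(t-1)}\|f_0\|_{L^\infty},\qquad (1+|v|^2)f\in L^\infty(1,T;L^1),\qquad w\in L^\infty(1,T;L^2_\sigma)\cap L^2(1,T;H^1).
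\]

\begin{theorem}[Convergence to the Oseen vortex]\label{thm1}
Let $\alpha\in\R$ and let $(f_0,u_0)$ satisfy \eqref{data}. Then a global weak solution exists, and every global weak solution satisfies
\[
\lim_{t\to\infty}\Big(\|u(t)-\alpha\Theta(t)\|^2+\iint|v|^2f(t)\,dxdv\Big)=0
\]
and
\[
\lim_{T\to\infty}\int_T^{2T}\Big(\|\nabla(u-\alpha\Theta)\|^2+\iint|u-v|^2f\,dxdv\Big)dt=0 .
\]
\end{theorem}

\begin{remark}
The integral $\iint|v|^2f$ is the square of the quadratic Wasserstein distance between $f$ and $\rho\otimes\delta_{v=0}$. Thus $f$ becomes monokinetic.
\end{remark}

Rates can be given once the heat flow of the perturbation decays.

\begin{theorem}[Temporal decay]\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $\|e^{t\Delta}w_0\|^2=O(t^{-\gamma})$ for some $\gamma\in(0,1)$.
\begin{itemize}
\item[(i)] If $\gamma<\frac{8\pi}M$, then
\[
\|u(t)-\alpha\Theta(t)\|^2+\iint|v|^2f(t)\,dxdv\le Ct^{-\gamma}.
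\]
\item[(ii)] If $\gamma<\frac23+\frac{16\pi}{3M}$, in particular if $\gamma\le\frac23$ and $M$ is arbitrary, then
\[
\frac1T\int_1^T\|u(t)-\alpha\Theta(t)\|^2\,dt\le CT^{-\gamma}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The hypothesis holds if $w_0\in L^{2/(1+\gamma)}$. If $u_0$ is generated by a bounded, compactly supported vorticity of integral $\alpha$, then $w_0=O(|x|^{-2})$ and it holds for all $\gamma<1$.
\item[(ii)] The ranges of $\gamma$ do not depend on $\alpha$. Within them the rates cannot be improved, because $w(t)=e^{(t-1)\Delta}w_0$ when $f_0=0$ and $w_0$ is a circular flow. For the same reason, no rate holds under \eqref{data} alone.
\item[(iii)] We do not treat the endpoint $\gamma=1$, and we do not know whether the restrictions involving $M$ are necessary.
\end{enumerate}
\end{remark}

\subsection{Organization of paper}
Section \ref{sec2} collects kernel bounds, the energy estimates, and uniqueness statements for the limit equations. Section \ref{sec3} contains the uniform energy bound, the estimate of the drag force, and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}. The proofs of the uniqueness statements and the construction of solutions are given in the appendices.

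\section{Preliminaries}\label{sec2}

\subsection{Useful inequalities}
For a tensor field $g$ we put
\[
\cB[g](t):=-\int_0^te^{(t-s)\Delta}\PP\dv g(s)\,ds .
\]

\begin{lemma}\label{lem_ineq}
\begin{itemize}
\item[(i)] We have $\pa_t\Theta=\Delta\Theta$, the field $(\Theta\cdot\nabla)\Theta$ is a gradient, and
\[
|\Theta|\le\frac C{\sqrt t+|x|},\qquad|\nabla\Theta|\le\frac C{t+|x|^2},\qquad|\pa_t\Theta|\le\frac C{t^{3/2}},\qquad\|\Theta(t)-\Theta(s)\|^2\le C\Big|\log\frac ts\Big| .
\]
\item[(ii)] With $K:=\iint|v|^2f\,dxdv$, we have $\|\rho\|^2\le C\|f\|_{L^\infty}K$ and $\|j\|_{L^{4/3}}^4\le C\|f\|_{L^\infty}K^3$.
\item[(iii)] The kernel of $e^{t\Delta}\PP\dv$ is bounded by $C(\sqrt t+|x|)^{-3}$. Hence its norm from $L^q$ to $L^r$, $q\le r$, is at most $Ct^{-\frac12-\frac1q+\frac1r}$, and
\begin{equation}\label{Bbound}
\|\cB[g]\|_{L^2((0,T)\times\R^2)}\le C\|g\|_{L^{4/3}((0,T)\times\R^2)} .
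\end{equation}
\item[(iv)] The operator $(\PP-\frac12I)e^{t\Delta}$ is the convolution with a matrix $B(t,x)$ such that
\[
|B(t,x)|\le C\frac{|x|^2}{(t+|x|^2)^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Items (i)--(iii) are classical. See \cite[Lemma 2.1]{GM} for the last bound in (i). Estimate \eqref{Bbound} is the Hardy--Littlewood--Sobolev inequality in time for the kernel $t^{-3/4}$. For (iv), we have $B=-(\nabla^2-\frac12I\Delta)\Delta^{-1}G$ and $\nabla\Delta^{-1}G=\frac{x}{2\pi|x|^2}(1-e^{-\sigma})$ with $\sigma=|x|^2/4t$. Therefore
\[
B(t,x)=\frac{1-(1+\sigma)e^{-\sigma}}{\pi|x|^2}\Big(\frac{x\otimes x}{|x|^2}-\frac12I\Big),
\]
and the numerator is at most $C\min\{1,\sigma^2\}$.
\end{proof}

\subsection{Energy estimates and characteristics}
From now on $(f,u)$ is a weak solution. The perturbation solves
\begin{equation}\label{weq}
\pa_tw-\Delta w+\PP\dv\cN(w)=\PP F,\qquad \cN(w):=w\otimes w+U\otimes w+w\otimes U .
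\end{equation}
By Lemma \ref{lem_ineq} (ii) and Ladyzhenskaya's inequality, $F\in L^2_{\rm loc}L^{4/3}\subset L^2_{\rm loc}H^{-1}$ and $\rho|u|^2\in L^1_{\rm loc}L^1$. Hence $w\in C([1,\infty);L^2)$ and
\begin{equation}\label{fluidE}
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2+R=\int F\cdot w\,dx,\qquad R:=\int w\cdot(w\cdot\nabla)U\,dx .
\end{equation}
Moreover, $\iint(|v|^2+|u-v|^2)f$ is locally integrable in time, so the superposition principle \cite[Theorem 8.2.1]{AGS} applies. On any bounded time interval it provides a measure $\mu$ of mass $M$, carried by absolutely continuous curves $(X,V)$, such that
\[
\dot X=V,\qquad\dot V=u(t,X)-V,\qquad f(t)=(X(t),V(t))_\#\mu .
\]
In particular,
\begin{equation}\label{Frep}
\int F\cdot g\,dx=-\int\dot V\cdot g(X)\,d\mu\quad\text{for bounded }g,\qquad\int|\dot V|^2d\mu=\iint|u-v|^2f\,dxdv .
\end{equation}

We define the relative energy and its dissipation by
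\[
H:=\|w\|^2+\iint|v-U|^2f\,dxdv,\qquad D:=\|\nabla w\|^2+\iint|u-v|^2f\,dxdv .
\]
Note that $K\le2H+C/t$ and $\|F\|_{L^1}^2\le MD$. Differentiating $|V-U(t,X)|^2$ along the curves and adding \eqref{fluidE}, we find that $H$ is locally absolutely continuous and
\begin{equation}\label{energy}
\frac12H'+D=-R-P,\qquad P:=\iint(v-U)\cdot(\pa_t+v\cdot\nabla)U\,f\,dxdv .
\end{equation}
Writing $v=(v-U)+U$ and using Lemma \ref{lem_ineq} (i), we get
\begin{equation}\label{prod}
|R|\le\frac Ct\|w\|^2,\qquad|P|\le\frac Ct\Big(H+\frac1t\Big).
\end{equation}

\begin{lemma}\label{lem_log}
For $1\le s\le t\le8s$ we have
\begin{equation}\label{local}
H(t)+\int_s^tD\,d\tau\le C\Big(H(s)+\frac1s\Big).
\end{equation}
Moreover, there is $C_0\ge1$ such that, for all $1\le s\le t$,
\begin{equation}\label{log}
H(t)+\int_s^tD\,d\tau\le C_0\Big(H(s)+1+\log\frac ts\Big).
\end{equation}
\end{lemma}

\begin{proof}
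The first bound is Gr\"onwall's lemma applied to \eqref{energy}--\eqref{prod}. For the second, we follow \cite{GM} and compare $u$ with the older vortex $\tilde U(\tau):=U(\tau+t)$. The corresponding quantities satisfy $\tilde H'+2\tilde D\le C(\tilde H/t+1/t^2)$ on $[s,t]$. Hence $\tilde H(t)+\int_s^t\tilde D\le C(\tilde H(s)+1)$. We return to $H$ and $D$ by means of the bounds
\[
\|(U-\tilde U)(\tau)\|^2\le C\log\frac{2t}\tau,\qquad\|(U-\tilde U)(\tau)\|_{L^\infty}\le C,\qquad\|\nabla(U-\tilde U)(\tau)\|^2\le\frac C\tau,
\]
valid for $\tau\in[s,t]$.
\end{proof}

\subsection{Uniqueness for the limit equations}
The following lemma identifies the limits of rescaled solutions. It is deduced in Appendix \ref{appA} from results of \cite{GW,GG}.

\begin{lemma}\label{lem_uni}
Let $\alpha\in\R$.
\begin{itemize}
\item[(i)] Let $W\in L^\infty(0,\infty;L^2_\sigma)\cap L^2_{\rm loc}((0,\infty);H^1)$ solve $\pa_tW-\Delta W+\PP\dv\cN(W)=0$. If $W(t)\rightharpoonup0$ in $L^2$ as $t\to0$, then $W=0$.
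\item[(ii)] Let $\gamma\in(0,1)$, and let $W\in L^2(0,1;L^2_\sigma)$ satisfy $\int_0^t\|W\|^2ds\le t^{1-\gamma}$ for $t\le1$. If $W=\cB[U\otimes W+W\otimes U]$, then $W=0$.
\end{itemize}
\end{lemma}

\section{A priori estimates}\label{sec3}

The proof of convergence has three steps.
\begin{itemize}
\item {\bf (Step I)} We improve the logarithmic bound \eqref{log} to $\sup_{t\ge1}H(t)<\infty$.
\item {\bf (Step II)} We prove that the net drag force and the term $P$ are negligible on the parabolic scale.
\item {\bf (Step III)} We rescale, identify the limit by Lemma \ref{lem_uni} (i), and return to the energy identity.
\end{itemize}

\subsection{Estimates of $H$}
The first lemma bounds the energy by the dissipation. The factor $t$ reflects the exponential growth of $\|f\|_{L^\infty}$.

\begin{lemma}\label{lem_coer}
For $0<\lambda<8\pi/M$ there is $t_\lambda\ge1$ such that, for a.e. $t\ge t_\lambda$ and all $\kappa>0$,
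\begin{equation}\label{coer}
H\le\frac2\lambda\,tD+2\|w\|^2\le2\Big(\frac1\lambda+\frac1{\kappa^2}\Big)tD+2\|\Pi_{\kappa/\sqrt t}\,w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N=te^t$ and split $w=w_1+w_2+w_3$ at the frequencies $1/t$ and $N$. Then $\|w_1\|_{L^\infty}\le Ct^{-1}\|w\|$. Since $\hat w$ is parallel to $\xi^\perp$, for every unit vector $e$ we have
\[
|w_2(x)\cdot e|^2\le\frac{\|\nabla w\|^2}{4\pi^2}\int_{1/t<|\xi|\le N}\frac{(e\cdot\xi^\perp)^2}{|\xi|^4}\,d\xi=\frac{t+2\log t}{4\pi}\|\nabla w\|^2 .
\]
Lemma \ref{lem_ineq} (ii) and \eqref{log} give $\|\rho\|\le Ce^t\sqrt{1+\log t}\le CN$, so that
\[
\int\rho|w_3|^2dx\le\|\rho\|\,\|w_3\|_{L^4}^2\le C\|\rho\|N^{-1}\|\nabla w\|^2\le C\|\nabla w\|^2 .
\]
Since $v-U=(v-u)+w$, the triangle inequality in $L^2(f\,dxdv)$ yields
\[
\Big(\iint|v-U|^2f\,dxdv\Big)^{1/2}\le\Big(C+\sqrt{\frac{M(t+2\log t)}{4\pi}}\Big)\sqrt D+\frac Ct\|w\| .
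\]
As $M/4\pi<2/\lambda$, the square of the right side is at most $\frac2\lambda tD+\|w\|^2$ for large $t$. This is the first inequality. The second follows from Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem_low}
If $A\ge1$ and $H\le A$ on $[1,t]$, then for $0<\kappa\le1$,
\[
\|\Pi_{\kappa/\sqrt t}\,w(t)\|\le\|e^{(t-1)\Delta}w_0\|+C\kappa^2A+C\kappa\sqrt A .
\]
\end{lemma}

\begin{proof}
Put $k=\kappa/\sqrt t$ and apply $\Pi_k$ to Duhamel's formula for \eqref{weq}. By Bernstein's inequality, the tensor $\cN(w)$ contributes at most
\[
C\int_1^t\big(k^2\|w\|^2+k^{3/2}\|U\|_{L^4}\|w\|\big)\,ds\le C\kappa^2A+C\kappa^{3/2}\sqrt A .
\]
For the drag force we use \eqref{Frep} and integrate by parts along the curves. Since $K\le CA$,
\[
\Big|\int_1^te^{-(t-s)|\xi|^2}\hat F(s,\xi)\,ds\Big|\le C\sup_{[1,t]}\int|V|\,d\mu+C|\xi|\int_1^tK\,ds\le C\sqrt A+C|\xi|tA .
\]
The $L^2$ norm of the right side on $\{|\xi|\le k\}$ is at most $C\kappa\sqrt A+C\kappa^2A$.
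\end{proof}

\begin{proposition}\label{prop_bdd}
We have $\sup_{t\ge1}H(t)<\infty$.
\end{proposition}

\begin{proof}
Suppose not. For large $A$, let $T$ be the first time at which $H(T)=A$, and define $\Lambda$ by $\log\Lambda=A/(4C_0)$. By \eqref{log} with $s=1$ we have $\log T\ge A/C_0-C$, so $T/\Lambda\to\infty$ as $A\to\infty$. Using \eqref{log} again, we get for large $A$
\begin{equation}\label{twobounds}
H(s)\ge\frac A{2C_0}\quad\text{for }s\in[T/\Lambda,T],\qquad\int_{T/\Lambda}^TD\,ds\le CA .
\end{equation}
Choose $\kappa^2=cA^{-1/2}$, with $c>0$ small and independent of $A$. For large $A$, Lemma \ref{lem_low} gives
\[
\|\Pi_{\kappa/\sqrt s}\,w(s)\|^2\le C\big(1+c^2A+c\sqrt A\big)\le\frac A{8C_0}\qquad\text{for }s\le T .
\]
By \eqref{coer} with any fixed $\lambda$, it follows that $sD(s)\ge c'\sqrt A$ a.e. on $[T/\Lambda,T]$, with $c'>0$ independent of $A$. Thus $\int_{T/\Lambda}^TD\,ds\ge c'A^{3/2}/(4C_0)$, which contradicts \eqref{twobounds} for large $A$.
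\end{proof}

\subsection{Estimates of the drag force}
In this subsection $T\ge8$ and
\[
h=h_T:=H(T/8)+\frac1T .
\]
By Proposition \ref{prop_bdd}, $1/T\le h\le C$. By \eqref{local}, we can choose $t_0\in[T/8,T/8+1]$ such that, with $I:=[t_0,T]$,
\begin{equation}\label{hbound}
\|w(t_0)\|_{H^1}^2+\sup_I(H+K)+\int_ID\,dt\le Ch .
\end{equation}
Let $Z\in C(I;L^2)\cap L^2(I;H^1)$ be the solution of the system without pressure
\begin{equation}\label{Zeq}
\pa_tZ-\Delta Z+Z=\tfrac12F,\qquad Z(t_0)=0 .
\end{equation}
The next lemma shows that $Z$ captures all the large values of $w$.

\begin{lemma}\label{lem_Z}
We have
\[
\|w-Z\|_{L^2(I;L^\infty)}^2+\|Z\|_{L^\infty(I;L^2)}^2+\|Z\|_{L^2(I;H^1)}^2\le Ch\log T .
\]
\end{lemma}

\begin{proof}
We write $w-Z=Z_1+Z_2$, where $Z_1:=w-2\PP Z$ and $Z_2:=2(\PP-\frac12I)Z$.

\smallskip\noindent$\diamond$ (Estimate of $Z_1$) We have
\[
\pa_tZ_1-\Delta Z_1+Z_1=w-\PP\dv\cN(w),\qquad Z_1(t_0)=w(t_0).
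\]
In Duhamel's formula, which carries the factor $e^{-\tau}$, we use
\begin{align*}
\|e^{\tau\Delta}w(t_0)\|_{L^\infty}&\le C\tau^{-1/4}\sqrt h,\\
\|e^{\tau\Delta}w\|_{L^\infty}&\le CT^{-1}\|w\|+C\big(\sqrt{\log T}+\tau^{-1/4}\big)\|\nabla w\|,\\
\|e^{\tau\Delta}\PP\dv\cN(w)\|_{L^\infty}&\le C\tau^{-3/4}\big(\|w\|^{1/2}\|\nabla w\|^{3/2}+T^{-1/2}\|w\|_{H^1}\big).
\end{align*}
The second line is obtained by splitting $w$ at the frequencies $1/T$ and $1$. The third follows by estimating $\cN(w)$ in $L^4$. The norm of $\|w\|^{1/2}\|\nabla w\|^{3/2}$ in $L^{4/3}(I)$ is at most $Ch\le C\sqrt h$, and we treat this term by the Hardy--Littlewood--Sobolev inequality in time. For the others we use Young's inequality. By \eqref{hbound}, the result is $\|Z_1\|_{L^2(I;L^\infty)}\le C\sqrt{h\log T}$.

\smallskip\noindent$\diamond$ (Estimate of $Z_2$) By \eqref{Frep} and Lemma \ref{lem_ineq} (iv), with $\tau=t-s$,
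\[
|Z_2(t,x)|\le C\int\!\!\int_{t_0}^te^{-\tau}\,b\big(\tau,|x-X(s)|\big)^2\,|\dot V(s)|\,ds\,d\mu,\qquad b(\tau,r):=\frac r{\tau+r^2}.
\]
Note that $b\le\tau^{-1/2}$ and $|\pa_rb|\le1/\tau$. Put $d=|x-X(t)|$ and $\bar V=\frac1\tau\int_s^t|V|$, so that $|X(t)-X(s)|\le\tau\bar V$. Then
\[
b\big(\tau,|x-X(s)|\big)^2\le\big(b(\tau,d)+\min\{\bar V,\tau^{-1/2}\}\big)^2\le\frac{2d^2}{(\tau+d^2)^2}+\frac{2\bar V}{\sqrt\tau}.
\]
The function $\tau\mapsto d^2/(\tau+d^2)^2$ is nonincreasing and has integral at most one, \emph{whatever the value of $d$}. Its convolution with $|\dot V|\mathbf 1_I$ is therefore bounded by the Hardy--Littlewood maximal function $\dot V^*$ of $|\dot V|\mathbf 1_I$ in time. Also, $\|\bar V\|_{L^2(\mu)}\le\sup_I\sqrt K\le C$. Hence
\[
\|Z_2(t)\|_{L^\infty}\le C\int\dot V^*(t)\,d\mu+C\int_{t_0}^t\frac{e^{-(t-s)}}{\sqrt{t-s}}\sqrt{D(s)}\,ds .
\]
The maximal theorem, \eqref{Frep} and \eqref{hbound} give $\|Z_2\|_{L^2(I;L^\infty)}\le C\sqrt h$.

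\smallskip\noindent$\diamond$ (Energy of $Z$) By \eqref{Zeq},
\[
\frac d{dt}\|Z\|^2+2\|Z\|_{H^1}^2=\int F\cdot w\,dx+\int F\cdot(Z-w)\,dx .
\]
We integrate over $[t_0,t]$. The first term on the right contributes at most $Ch$, by \eqref{fluidE}, \eqref{prod} and \eqref{hbound}. The second contributes at most $\|F\|_{L^2(I;L^1)}\|w-Z\|_{L^2(I;L^\infty)}\le Ch\sqrt{\log T}$.
\end{proof}

We can now prove the main estimate. The parameter $\delta$ separates slow particles from fast ones.

\begin{proposition}\label{prop_drag}
Let $\delta\ge T^{-1/2}$. Let $\Phi$ be a $C^1$ vector field, bounded together with its derivatives, that vanishes for $t\notin[T/4,T]$. Then
\[
\Big|\iint F\cdot\Phi\,dxdt\Big|\le C\Big(\delta^2\sqrt T+\frac{h\log T}\delta\Big)[\Phi]_\delta,
\]
where
\[
[\Phi]_\delta:=\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^2_tL^\infty_x}+(1+\delta^{-1})\|\pa_t\Phi\|_{L^2_tL^\infty_x}.
\]
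\end{proposition}

\begin{proof}
Let $\beta:\R^2\to\R^2$ be smooth, with $\beta(y)=y$ for $|y|\le\delta$, $\beta(y)=0$ for $|y|\ge2\delta$, and $|\nabla^k\beta|\le C\delta^{1-k}$ for $k\le2$. The function $\eta(y):=y-\beta(y)$ satisfies
\begin{equation}\label{eta}
|\eta(y)|\le C|y|^2/\delta,\qquad|\eta'(y)|\le C|y|/\delta,\qquad|\eta''(y)|\le C/\delta .
\end{equation}
Put $Y:=V-U(t,X)$. In integrals with respect to $\mu$, fields are evaluated at $(t,X(t))$. Since $\beta'+\eta'$ is the identity matrix, \eqref{Frep} gives
\begin{align*}
\iint F\cdot\Phi\,dxdt&=-\iint\big(\beta'(Y)\dot V\big)\cdot\Phi\,d\mu dt-\iint\big((\eta'(Y)-\eta'(Z))\dot V\big)\cdot\Phi\,d\mu dt+\iint\big(\eta'(Z)F\big)\cdot\Phi\,dxdt\\
&=:\mathsf I_1+\mathsf I_2+\mathsf I_3 .
\end{align*}

For $\mathsf I_1$, we write $\dot V=\dot Y+(\pa_t+V\cdot\nabla)U$ and integrate by parts in time:
\[
\mathsf I_1=\iint\Big(\beta(Y)\cdot(\pa_t+V\cdot\nabla)\Phi-\big(\beta'(Y)(\pa_t+V\cdot\nabla)U\big)\cdot\Phi\Big)d\mu dt .
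\]
Where the integrand is nonzero, $|V|\le2\delta+CT^{-1/2}\le C\delta$, and hence $|(\pa_t+V\cdot\nabla)U|\le C\delta/T$. Therefore
\[
|\mathsf I_1|\le C\delta\sqrt T\|\pa_t\Phi\|_{L^2_tL^\infty_x}+C\delta^2\sqrt T\|\nabla\Phi\|_{L^2_tL^\infty_x}+C\delta\|\Phi\|_{L^\infty}\le C\delta^2\sqrt T\,[\Phi]_\delta .
\]

For $\mathsf I_2$, we observe that $Y-Z=-\dot V+(w-Z)$. By \eqref{eta}, \eqref{hbound} and Lemma \ref{lem_Z},
\[
|\mathsf I_2|\le\frac C\delta\|\Phi\|_{L^\infty}\iint|\dot V|\big(|\dot V|+\|w-Z\|_{L^\infty}\big)\,d\mu dt\le\frac{Ch\log T}\delta\|\Phi\|_{L^\infty}.
\]

For $\mathsf I_3$, we test \eqref{Zeq} with $\Psi:=\eta'(Z)^{\mathsf T}\Phi\in L^2(I;H^1)$. The chain rule in time is valid because $Z\in L^2H^1$ and $\pa_tZ\in L^2H^{-1}$. We get
\[
\mathsf I_3=2\iint\big(-\eta(Z)\cdot\pa_t\Phi+\nabla Z:\nabla\Psi+Z\cdot\Psi\big)\,dxdt .
\]
By \eqref{eta}, the Cauchy--Schwarz inequality in time, and Lemma \ref{lem_Z},
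\[
|\mathsf I_3|\le\frac C\delta\int_I\Big(\|Z\|\,\|Z\|_{H^1}\big(\|\pa_t\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^\infty}\big)+\|Z\|_{H^1}^2\|\Phi\|_{L^\infty}\Big)dt\le\frac{Ch\log T}\delta[\Phi]_\delta .
\]
The three bounds prove the proposition.
\end{proof}

\begin{corollary}\label{cor_drag}
Let $\Psi(s,y)$ and $\chi(s)$ be $C^1$, bounded together with their derivatives, and zero for $s\notin[1/4,1]$. Then, with constants depending on $\Psi$ and $\chi$,
\begin{align}
\Big|\iint F\cdot\Psi\Big(\frac tT,\frac x{\sqrt T}\Big)dxdt\Big|&\le CT^{1/6}h_T^{2/3}\log T,\label{net}\\
\Big|\int\chi\Big(\frac tT\Big)P(t)\,dt\Big|&\le CT^{-1/3}h_T^{2/3}\log T .\label{Pest}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{net}, take $\delta=h^{1/3}T^{-1/6}\ge T^{-1/2}$ in Proposition \ref{prop_drag}. The rescaled test function satisfies $[\Phi]_\delta\le C$. Next, differentiation along the curves gives
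\[
P=\int F\cdot U\,dx+\frac d{dt}\iint\Big(v-\frac U2\Big)\cdot U\,f\,dxdv .
\]
To the first term we apply \eqref{net} with $\Psi=\chi U$, noting that $U(t,x)=T^{-1/2}U(t/T,x/\sqrt T)$. After an integration by parts, the second term contributes at most $C\sqrt{h/T}\le CT^{-1/3}h^{2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Existence is proved in Appendix \ref{appB}. Given a weak solution, we set
\[
w^T(s,y):=\sqrt T\,w(Ts,\sqrt Ty),\qquad F^T(s,y):=T^{3/2}F(Ts,\sqrt Ty).
\]
This scaling preserves $U$, equation \eqref{weq}, and the $L^2$ norm of $w$. Let $J$ be a compact interval in $(0,\infty)$. By Proposition \ref{prop_bdd} and \eqref{log}, $w^T$ is bounded in $L^\infty(J;L^2)\cap L^2(J;H^1)$ and $F^T$ is bounded in $L^2(J;L^1)$ as $T\to\infty$. Hence $\pa_sw^T$ is bounded in $L^2(J;H^{-2})$. By the Aubin--Lions lemma, every sequence $T_n\to\infty$ has a subsequence along which $w^{T_n}\to W$ in $L^2_{\rm loc}((0,\infty)\times\R^2)$, with $W$ in the class of Lemma \ref{lem_uni} (i).

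For $\Psi\in C_c^\infty((0,\infty)\times\R^2)$, a finite partition of unity in $s$ and \eqref{net} give
\[
\iint F^T\cdot\Psi\,dyds=\frac1{\sqrt T}\iint F\cdot\Psi\Big(\frac tT,\frac x{\sqrt T}\Big)dxdt=O(T^{-1/3}\log T).
\]
Thus $W$ solves the equation without drag. Since $\|e^{t\Delta}w_0\|\to0$, Lemma \ref{lem_low} implies
\begin{equation}\label{lowlim}
\limsup_{t\to\infty}\|\Pi_{\kappa/\sqrt t}\,w(t)\|\le C\kappa\qquad\text{for }0<\kappa\le1 .
\end{equation}
Therefore $\|\Pi_kW(s)\|\le Ck\sqrt s$ whenever $k\sqrt s\le1$, and $W(s)\rightharpoonup0$ as $s\to0$. By Lemma \ref{lem_uni} (i), $W=0$. Consequently $w^T\to0$ in $L^2_{\rm loc}$ as $T\to\infty$. Since $w^T$ is bounded in $L^\infty(J;L^2)$, we deduce
\[
\int_JT|R(Ts)|\,ds\le C\int_J\!\int\frac{|w^T|^2}{s+|y|^2}\,dyds\longrightarrow0 .
\]
The functions $s\mapsto TP(Ts)$ are locally bounded on $(0,\infty)$ by \eqref{prod}, uniformly in $T$, and tend to zero in distributions by \eqref{Pest}. Hence they tend to zero weakly-$*$ in $L^\infty(J)$.

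Fix $\lambda$ as in Lemma \ref{lem_coer} and $\kappa\in(0,1]$, and put $a=(\lambda^{-1}+\kappa^{-2})^{-1}$. By \eqref{energy}, \eqref{coer} and \eqref{lowlim}, for large $t$,
\[
tH'+aH\le Ca\kappa^2-2t(R+P).
\]
We multiply by $t^{a-1}T^{-a}$ and integrate over $[T/\Lambda,T]$, with $\Lambda>1$ fixed. This gives
\[
H(T)\le\Lambda^{-a}\sup H+C\kappa^2-2\int_{1/\Lambda}^1s^a\,T(R+P)(Ts)\,ds .
\]
Letting $T\to\infty$, then $\Lambda\to\infty$, and finally $\kappa\to0$, we obtain $H(T)\to0$. The theorem follows from $K\le2H+C/t$ and \eqref{local}.\qed

\section{Temporal decay estimates}\label{sec4}

We extend $w$ by zero to $t<1$ and write Duhamel's formula as
\begin{equation}\label{duh}
w=g+\cB[\cN(w)],\qquad g:=e^{(t-1)\Delta}w_0+\cF,\qquad\cF(t):=\int_1^te^{(t-s)\Delta}\PP F(s)\,ds,
\end{equation}
where $g$ and $\cF$ are also taken to be zero for $t<1$. For any field $\phi$ we set
\[
\cM_\phi(T):=\|\phi\|_{L^2((0,T)\times\R^2)} .
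\]
We fix a smooth nonincreasing function $\varphi$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Then $\chi(s):=\varphi(s)-\varphi(2s)$ is supported in $[1/4,1]$.

The first lemma bounds the flow generated by the drag.

\begin{lemma}\label{lem_F}
If $H(t)=O(t^{-\theta})$ for some $\theta\in[0,1)$, then for $T\ge2$,
\[
\cM_{\cF}(T)\le C\big(1+T^{\frac16-\frac\theta3}\big)(\log T)^3 .
\]
\end{lemma}

\begin{proof}
We decompose $F=\varphi(t/4)F+\sum_S\chi(t/S)F$, where $S=8,16,32,\dots$. Only the terms with $S\le4T$ matter. The first term belongs to $L^2(1,4;L^1)$ and contributes at most $C\sqrt{\log T}$, because $\|e^{\tau\Delta}\PP\|_{L^1\to L^2}\le C\tau^{-1/2}$. Let $\cF_S$ be the contribution of $\chi(t/S)F$. We have $h_S\le CS^{-\theta}$, and we choose $\delta=S^{-(1+\theta)/6}\in[S^{-1/2},1]$.

For the high frequencies, $\|(1-\Pi_\delta)e^{\tau\Delta}\PP\|_{L^1\to L^2}\le C\tau^{-1/2}e^{-\delta^2\tau}$. Young's inequality and \eqref{local} give
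\[
\cM_{(1-\Pi_\delta)\cF_S}(T)\le C\delta^{-1}\|F\|_{L^2(S/4,S;L^1)}\le C\delta^{-1}S^{-\theta/2}=CS^{\frac16-\frac\theta3}.
\]

For the low frequencies, let $\psi\in C_c^\infty((1,T)\times\R^2)$ have unit norm in $L^2$. Then
\[
\iint\Pi_\delta\cF_S\cdot\psi\,dxdt=\iint F\cdot\Phi\,dxds,\qquad\Phi(s):=\chi(s/S)\int_s^\infty e^{(t-s)\Delta}\Pi_\delta\PP\psi(t)\,dt .
\]
The norm of $\nabla^ke^{\tau\Delta}\Pi_\delta$ from $L^2$ to $L^\infty$ is at most $C\min\{\delta,\tau^{-1/2}\}^{k+1}$. Using the Cauchy--Schwarz inequality for $k=0$ and Young's inequality for $k=1,2$, we obtain
\[
\|\Phi\|_{L^\infty}\le C\sqrt{\log T},\qquad\|\nabla\Phi\|_{L^2_tL^\infty_x}\le C\log T,\qquad\|\pa_s\Phi\|_{L^2_tL^\infty_x}\le C\delta+CS^{-1/2}\sqrt{\log T}.
\]
Thus $[\Phi]_\delta\le C\log T$, and Proposition \ref{prop_drag}, applied with $S$ in place of $T$, gives
\[
\cM_{\Pi_\delta\cF_S}(T)\le C\big(\delta^2\sqrt S+\delta^{-1}S^{-\theta}\big)(\log T)^2\le CS^{\frac16-\frac\theta3}(\log T)^2 .
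\]
Summation over $S$ completes the proof.
\end{proof}

The second lemma shows that the vortex does not slow down the decay, however strong it is.

\begin{lemma}\label{lem_L}
Let $\gamma\in(0,1)$. If $\cM_g(T)^2=O(T^{1-\gamma})$, then $\cM_w(T)^2=O(T^{1-\gamma})$.
\end{lemma}

\begin{proof}
Suppose that the continuous function $T^{\gamma-1}\cM_w(T)^2$ is unbounded. Choose $T_n\to\infty$ at which it attains its maximum over $(0,T_n]$. The fields $W_n:=w^{T_n}/\cM_{w^{T_n}}(1)$ then satisfy
\begin{equation}\label{Wn}
\cM_{W_n}(1)=1,\qquad\cM_{W_n}(s)^2\le s^{1-\gamma}\quad\text{for }s\le1 .
\end{equation}
Moreover, $\cM_g(T_n)=o(\cM_w(T_n))$. By \eqref{duh}, in $L^2((0,1)\times\R^2)$,
\[
W_n=\cB[U\otimes W_n+W_n\otimes U]+\cB[w^{T_n}\otimes W_n]+o(1).
\]
For any field $\phi$, estimates \eqref{Bbound} and \eqref{Wn} and H\"older's inequality give
\begin{equation}\label{bil}
\cM_{\cB[\phi\otimes W_n]}(1)\le C\sum_{i\ge0}2^{-i(1-\gamma)/2}\|\phi\|_{L^4((2^{-i-1},2^{-i})\times\R^2)},
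\end{equation}
and the same holds for $W_n\otimes\phi$.

For $\phi=w^{T_n}$, the $L^4$ norms in \eqref{bil} are uniformly bounded and each tends to zero, by Ladyzhenskaya's inequality, \eqref{local} and Theorem \ref{thm1}. Hence $\cB[w^{T_n}\otimes W_n]\to0$.

Now extract a weak limit $W$ of $W_n$, and let $U^\varepsilon:=U\mathbf 1_{\{s>\varepsilon,\,|y|<1/\varepsilon\}}$. For $\phi=U$, the $L^4$ norms in \eqref{bil} are finite and independent of $i$. Thus, for $\phi=U-U^\varepsilon$, the right side of \eqref{bil} tends to zero with $\varepsilon$. The tensors $U^\varepsilon\otimes W_n$ converge weakly in $L^2$ and have a fixed compact support. By Lemma \ref{lem_ineq} (iii), $\cB$ acts on $(0,1)$ as a space-time convolution with an integrable kernel, so $\cB[U^\varepsilon\otimes W_n]$ converges strongly. The same is true of the transposed tensors. It follows that $W_n\to W=\cB[U\otimes W+W\otimes U]$ strongly. Then $W$ satisfies \eqref{Wn}, which contradicts Lemma \ref{lem_uni} (ii).
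\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
By the hypothesis on $w_0$ and Lemmas \ref{lem_F} and \ref{lem_L}, the following holds for $\theta\in[0,1)$ and $0<\gamma'\le\gamma$:
\begin{equation}\label{impl}
H(t)=O(t^{-\theta})\quad\text{and}\quad\gamma'<\tfrac23(1+\theta)\quad\Longrightarrow\quad\int_1^T\|w\|^2dt=O(T^{1-\gamma'}).
\end{equation}

We prove (i) by iteration. Fix $\lambda\in(\gamma,8\pi/M)$. Suppose that $H(t)=O(t^{-\theta})$ for some $\theta\in[0,\gamma)$, as is the case for $\theta=0$. Put
\[
\theta':=\min\Big\{\gamma,\theta+\frac{1-\gamma}4\Big\}<\frac13+\frac23\theta .
\]
Then \eqref{impl} applies with $\gamma'=\theta'$. By \eqref{energy}, \eqref{prod} and \eqref{coer}, for $t\ge t_\lambda$,
\[
(t^\lambda H)'\le Ct^{\lambda-1}\|w\|^2-2t^\lambda P .
\]
For large $T$, we multiply by $\varphi(t/T)$ and integrate over $[t_\lambda,T]$. We write $\varphi(t/T)$ as a sum of the functions $\chi(t/S)$, where $S=T,T/2,T/4,\dots$ and $S\ge8t_\lambda$, plus a remainder supported in a bounded interval. Applying \eqref{Pest} with $s^\lambda\chi(s)$ to each term, we obtain
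\[
\frac1T\int_{T/2}^T\Big|\varphi'\Big(\frac tT\Big)\Big|\,t^\lambda H(t)\,dt\le C+C\int_1^Tt^{\lambda-1}\|w\|^2dt+C\sum_SS^{\lambda-\frac13-\frac23\theta}\log S\le CT^{\lambda-\theta'} .
\]
The left side is an average of $t^\lambda H(t)$ over $[T/2,T]$. By \eqref{local}, it follows that $H(T)=O(T^{-\theta'})$. After finitely many steps we reach the exponent $\gamma$. Since $K\le2H+C/t$, this proves (i).

For (ii), choose $\theta>0$ such that $\theta\le\gamma$, $\theta<8\pi/M$ and $\gamma<\frac23(1+\theta)$. The assumption on $\gamma$ makes this possible. By the proof of (i), with $\theta$ in place of $\gamma$, we have $H(t)=O(t^{-\theta})$. We conclude by \eqref{impl} with $\gamma'=\gamma$.\qed

\appendix

\section{Proof of Lemma \ref{lem_uni}}\label{appA}

We use two results, both valid for all $\alpha\in\R$. Velocities are recovered from vorticities by the Biot--Savart law.
\begin{itemize}
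\item[(a)] \cite[Proposition 1.3]{GW}, \cite[Theorem 1.1]{GG}. Let $\omega\in C((0,\infty);L^1\cap L^\infty)$ solve the vorticity equation $\pa_t\omega+u\cdot\nabla\omega=\Delta\omega$. If $\omega$ is bounded in $L^1$ and $\omega(t)\to\alpha\delta_0$ as $t\to0$, tested against $C_0(\R^2)$, then $\omega=\alpha G$.
\item[(b)] \cite[Section 4]{GW}, \cite[Proposition 4.6]{GG}. Put $\|\omega\|_{(t)}:=\sqrt t\,\|(1+|x|^2/t)^{3/2}\omega\|$, and let $\nu<1/2$. The solution of the linearized equation
\begin{equation}\label{lin}
\pa_t\omega+U\cdot\nabla\omega+\alpha W\cdot\nabla G=\Delta\omega,\qquad\omega=\curl W,
\end{equation}
with data of zero mean at time $s>0$ satisfies $\|\omega(t)\|_{(t)}\le C(s/t)^\nu\|\omega(s)\|_{(s)}$ for $t\ge s$.
\end{itemize}
Statement (b) is the decay of the linearized semigroup on the zero-mean subspace of the weighted space $L^2(3)$, written in the original variables.

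\subsection{Proof of (i)}
The usual energy estimates on $(t/2,t)$ and the scaling show that $W\in C((0,\infty);H^k)$ for all $k$, and that $\|\nabla W(t)\|\le Ct^{-1/2}$. Hence $\|W\|_{L^4}+\|U\|_{L^4}\le Ct^{-1/4}$, and $\cN=\cN(W)$ satisfies
\begin{equation}\label{Nq}
\|\cN(t)\|_{L^q}+\sqrt t\,\|\dv\cN(t)\|_{L^q}\le Ct^{\frac1q-1}
\end{equation}
for $q=4/3$. Since $W(t)\rightharpoonup0$, we have $W=\cB[\cN]$, and so $\|W(t)\|_{L^{4/3}}\le Ct^{1/4}$. Whenever \eqref{Nq} holds, taking the curl of Duhamel's formula gives
\begin{equation}\label{curlq}
\|\curl W(t)\|_{L^q}\le C\int_0^{t/2}\frac{\|\cN(s)\|_{L^q}}{t-s}\,ds+C\int_{t/2}^t\frac{\|\dv\cN(s)\|_{L^q}}{\sqrt{t-s}}\,ds\le Ct^{\frac1q-1}.
\end{equation}
With $q=4/3$, the Calder\'on--Zygmund inequality yields $\|\nabla W\|_{L^{4/3}}\le Ct^{-1/4}$. Now
\[
\|\cN\|_{L^1}\le C\big(\|U\|_{L^4}\|W\|_{L^{4/3}}+\|W\|^2\big),\quad
\|\dv\cN\|_{L^1}\le C\big(\|U\|_{L^4}\|\nabla W\|_{L^{4/3}}+\|W\|\,(\|\nabla U\|+\|\nabla W\|)\big).
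\]
Thus \eqref{Nq} and \eqref{curlq} also hold for $q=1$. Consequently $\omega:=\alpha G+\curl W$ is a solution of the vorticity equation that is bounded in $L^1$. It is continuous in $L^1\cap L^\infty$ for $t>0$, by Duhamel's formula and the smoothness of $W$. It tends to $\alpha\delta_0$ in distributions, hence against $C_0(\R^2)$. By (a), $\curl W=0$, and so $W=0$.\qed

\subsection{Proof of (ii)}
Linear parabolic smoothing on $(t/2,t)$ shows that $W$ is smooth for $t>0$ and
\[
\|W(t)\|+\sqrt t\,\|\nabla W(t)\|\le Ct^{-\gamma/2}.
\]
Also, $\|W(t)\|_{H^{-2}}\le C\int_0^t\|U\|_{L^4}\|W\|\,ds\to0$ as $t\to0$. The vorticity $\omega=\curl W$ solves \eqref{lin}. We claim that $m(d,t):=\|\omega(t)\|_{L^2(|x|\ge d)}$ satisfies
\begin{equation}\label{tail}
m(d,t)\le C_k\,t^{-\frac{1+\gamma}2}\big(\sqrt t/d\big)^k\qquad\text{for all }d>0,\ 0<t\le1,\ k=0,1,2,\dots
\end{equation}
This is known for $k=0$. In the induction step we may assume $d\ge\sqrt t$. Let $\zeta$ be a radial cutoff, equal to $0$ for $|x|\le d$ and to $1$ for $|x|\ge2d$, with $|\nabla^l\zeta|\le Cd^{-l}$. Since $U\cdot\nabla\zeta=0$,
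\[
(\pa_t-\Delta)(\zeta\omega)=-\dv\big(\zeta\omega U+2\omega\nabla\zeta\big)+\omega\Delta\zeta-\alpha\zeta\,W\cdot\nabla G .
\]
Moreover, $\zeta\omega(t)\to0$ in $H^{-3}$ as $t\to0$, and $|U|\le C/d$ on the support of $\zeta$. Therefore
\[
m(2d,t)\le C\int_0^t\Big(\frac1{d\sqrt{t-s}}+\frac1{d^2}\Big)m(d,s)\,ds+C\int_0^ts^{-\frac{3+\gamma}2}e^{-d^2/8s}\,ds .
\]
Since $(1+\gamma)/2<1$, this turns \eqref{tail} for $k$ into \eqref{tail} for $k+1$.

By \eqref{tail}, $\|\omega(s)\|_{(s)}\le Cs^{-\gamma/2}$. In particular $\omega(s)\in L^1$, and its mean is zero because $W(s)\in L^2$. The linearized equation has unique solutions with $L^2$ velocity, so (b) applies to $\omega$. With $\gamma/2<\nu<1/2$, it gives $\|\omega(t)\|_{(t)}\le Ct^{-\nu}s^{\nu-\gamma/2}$. Letting $s\to0$, we find $\omega=0$, and hence $W=0$.\qed

\section{Existence of weak solutions}\label{appB}

The construction is an adaptation of the finite-energy one in \cite{BDGM,HMMM}. For $w_n\in C([1,T];\Pi_nL^2_\sigma)$, the field $u_n=U+w_n$ is bounded and Lipschitz in $x$. Let $(X_n,V_n)$ be its characteristics, $f_n$ the solution of the Vlasov equation with data $f_0$, and $F_n$ the corresponding drag force. If $k_n\in H^1$ is the kernel of $\Pi_n$, then
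\[
\Pi_nF_n(t)=\iint k_n(\cdot-X_n)\big(V_n-u_n(t,X_n)\big)f_0\,dxdv .
\]
Since $(1+|v|)f_0\in L^1$, this expression depends on $w_n|_{[1,t]}$ in a locally Lipschitz way. The contraction principle therefore gives a local solution of
\[
\pa_tw_n-\Delta w_n+\Pi_n\PP\dv\cN(w_n)=\Pi_n\PP F_n,\qquad w_n(1)=\Pi_nw_0 .
\]
It satisfies \eqref{energy}--\eqref{prod} and $0\le f_n\le e^{2(t-1)}\|f_0\|_{L^\infty}$. Hence it is global, and its relative energy and integrated dissipation are bounded on each $[1,T]$, uniformly in $n$.

By Lemma \ref{lem_ineq} (ii), $\rho_n$ is bounded in $L^\infty L^2$, $j_n$ in $L^\infty L^{4/3}$, and $\pa_tw_n$ in $L^2H^{-1}$. Along a subsequence, $f_n\to f$ weakly-$*$ in $L^\infty$ and $w_n\to w$ strongly in $L^2_{\rm loc}$. The bound on the kinetic energy identifies the weak limits of $\rho_n$ and $j_n$ with $\rho$ and $j$. Thus $u_nf_n$, $\rho_nu_n$ and $\cN(w_n)$ converge in distributions to $uf$, $\rho u$ and $\cN(w)$, where $u=U+w$. The limit $(f,u)$ is a weak solution.\qed

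\end{document}
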